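\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Only quasisymmetric maps preserve conformal weldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the fundamental theorem of conformal welding: a circle homeomorphism is quasisymmetric if and only if its composition with every welding is a welding. It is enough to test weldings of conformally removable curves. More generally, we determine when the weldability of countably many compositions forces the weldability of another one near a given point. This happens only when one of them differs from it, near that point, by quasisymmetric changes of variable. The main tool is a refinement procedure that makes a homeomorphism weldable in prescribed coordinates while almost preserving logarithmic energies in other coordinates.
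\end{abstract}

\maketitle

\section{Introduction}

All circle homeomorphisms in this paper preserve orientation. Such a map $h\colon\Sone\to\Sone$ is a \textit{conformal welding} if $h=g^{-1}\circ f$, where $f$ and $g$ map $\D$ and $\D^{*}=\C_{\infty}\setminus\overline{\D}$ conformally onto the two sides of a Jordan curve $\gamma$. We write $\W$ for the set of weldings. The curve $\gamma$ is \textit{removable} if every homeomorphism of the sphere that is conformal off $\gamma$ is M\"obius. By a theorem of Hu and Liu \cite{HL}, these are exactly the curves that are determined by their welding.

The fundamental theorem of conformal welding, due to Pfluger \cite{P}, says that quasisymmetric maps are weldings. Its proof by the measurable Riemann mapping theorem gives more: composing any welding with quasisymmetric maps, on either side, produces a welding. On the other hand, Oikawa \cite{O} found homeomorphisms that are not weldings, and Vainio \cite{V} showed that $\W$ is not closed under composition. Rodriguez \cite{R} then proved that every circle homeomorphism is a composition of two weldings.

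These results leave open which compositions can be relied upon. Many maps that are not quasisymmetric are weldings, including the boundary values of David maps \cite{D}, the random homeomorphisms of Astala, Jones, Kupiainen and Saksman \cite{AJKS}, and Bishop's log-singular maps \cite{B}. Does any of them share the invariance property of quasisymmetric maps? We prove that none does.

\begin{theorem}\label{thm:main}
For circle homeomorphisms $\phi$ and $\psi$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Both $\phi$ and $\psi$ are quasisymmetric.
\item $\phi\circ w\circ\psi$ is a welding for every welding $w$.
\item $\phi\circ w\circ\psi$ is a welding for every welding $w$ of a removable curve.
\end{enumerate}
\end{theorem}

Thus the quasisymmetric group, on which universal Teichm\"uller space is built, can be recovered from the set $\W$ alone.

\begin{corollary}\label{cor}
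Each of the inclusions $\phi\W\subset\W$, $\W\phi\subset\W$ and $\phi\W\phi^{-1}\subset\W$ holds if and only if $\phi$ is quasisymmetric. If $\phi_{2}\circ w$ is a welding whenever $\phi_{1}\circ w$ is, then $\phi_{2}\circ\phi_{1}^{-1}$ is quasisymmetric, and so the reverse implication holds too.
\end{corollary}

The theorem applies even if $\phi$ is smooth off one point and its distortion tends to infinity there arbitrarily slowly. It also applies if $\phi$ is log-singular, in which case $\phi\circ w$ is a welding for every biH\"older $w$ (see \cite{R}). So the welding $w$ that detects $\phi$ has to be built from $\phi$.

We deduce Theorem \ref{thm:main} from a local result about countably many welding problems at once. We say that a circle homeomorphism is \textit{weldable at $p$} if it agrees near $p$ with a welding, and \textit{quasisymmetric at $p$} if it agrees near $p$ with a quasisymmetric circle homeomorphism.

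\begin{theorem}\label{thm:local}
Let $p,q\in\Sone$ and let $(\alpha_{j},\beta_{j})$ be a nonempty countable family of pairs of circle homeomorphisms. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $j$, either $\alpha_{j}$ is not quasisymmetric at $p$, or $\beta_{j}$ is not quasisymmetric at $q$.
\item There is a circle homeomorphism $h$ with $h(p)=q$ that is not weldable at $p$, while $\beta_{j}\circ h\circ\alpha_{j}^{-1}$ is a welding for every $j$.
\end{enumerate}
If the family consists of one pair $(\alpha,\beta)$ and (a) holds, we can arrange that $\beta\circ h\circ\alpha^{-1}$ is the welding of a removable curve.
\end{theorem}

In other words, the fundamental theorem accounts for every implication of the form ``if all these compositions are weldings, then that one is weldable at this point''. The earlier results on composition that we know of show that some compositions fail \cite{V,R}; here we determine the maps for which none can fail. Analogous characterizations are known for other objects: quasiconformal maps are the changes of variable that preserve BMO \cite{Re}, and the Weil--Petersson group is its own normalizer \cite{F}.

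The proof has two competing parts. To prevent $h$ from being weldable at $p$ we build a chain of measures converging to $p$, with consecutive measures very close in logarithmic energy on one side of the circle or the other. Such one-point obstructions go back to the type problem studied by Oikawa \cite{O} and Vainio \cite{V2}. The failure of quasisymmetry lets us include links that are strong in the standard coordinates but weak in the coordinates $(\alpha_{j},\beta_{j})$, so the obstruction disappears in the latter. We must then make $\beta_{j}\circ h\circ\alpha_{j}^{-1}$ weldable at all other points without destroying the chain, and with no regularity of $\alpha_{j}$ or $\beta_{j}$. We do this by moving the measures onto Cantor sets that keep almost the same energy but are sparse in every pair of coordinates.

The sections are arranged as follows.

\textbf{Section \ref{sec:prelim}:} We collect facts on quasisymmetric maps and the Dirichlet norm.

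\textbf{Section \ref{sec:peak}:} We give an obstruction to welding and a sufficient condition for it.

\textbf{Section \ref{sec:tiles}:} We introduce tilings and prove the refinement result.

\textbf{Section \ref{sec:chain}:} We construct the chain and prove the equivalence in Theorem \ref{thm:local}.

\textbf{Section \ref{sec:removable}:} We obtain removable curves and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We identify $\Sone$ with $\mathbb{R}/2\pi\mathbb{Z}$. Arcs are closed and proper unless stated otherwise. The length of an arc $I$ is $|I|$, and $\lambda_{I}$ is normalized length on $I$. We abbreviate ``piecewise linear, with finitely many pieces'' to PL. The letter $C$ denotes absolute constants.

\subsection{Quasisymmetric maps}

A circle homeomorphism $\phi$ is \textit{quasisymmetric} if $|\phi(I)|/|\phi(J)|$ is bounded over all adjacent arcs $I,J$ of equal length. We use the following standard facts; see \cite{K,LV,V}.

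If this ratio is bounded for arcs in a neighborhood of $p$, then $\phi$ is quasisymmetric at $p$, as one sees by extending a restriction of $\phi$ by reflection. A map that is quasisymmetric at every point is quasisymmetric. If $w\in\W$ and $\phi,\psi$ are quasisymmetric, then $\phi\circ w\circ\psi\in\W$. Finally, quasiarcs are locally removable, both for homeomorphisms conformal off them and for continuous functions of finite Dirichlet integral.

\subsection{The Dirichlet norm}

For a real continuous function $u$ on $\Sone$ put
$$D_{Q}(u)=\iint_{Q\times Q}\frac{|u(x)-u(y)|^{2}}{|e^{ix}-e^{iy}|^{2}}\,dx\,dy,\qquad \|u\|^{2}=D_{\Sone}(u).$$
By Douglas' formula, $\|u\|^{2}=4\pi^{2}\sum|k||\hat u(k)|^{2}$, and $\|u\|^{2}/2\pi$ is the Dirichlet integral of the harmonic extension of $u$ to $\D$ or to $\D^{*}$. For a real measure $\omega$ of total mass zero, put
$$\|\omega\|_{*}=\sup\Big\{\int v\,d\omega\colon v\text{ smooth},\ \|v\|\le1\Big\}.$$
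The square of this norm is a constant multiple of the logarithmic energy of $\omega$. We need four elementary properties.

\begin{enumerate}[label=(D\arabic*)]
\item We have $|\int u\,d\omega|\le\|u\|\|\omega\|_{*}$, and $\|\cdot\|_{*}$ is lower semicontinuous under weak convergence. If $u$ has bounded variation, then $\|u\|=2\pi\|du\|_{*}$.
\item Both $\|\max(u,v)\|^{2}$ and $\|\min(u,v)\|^{2}$ are at most $\|u\|^{2}+\|v\|^{2}$.
\item If $d\ge|I|$ and $|I|+2d<2\pi$, there is a PL function $c$ that equals $1$ on $I$, vanishes outside the $d$-neighborhood of $I$, is strictly monotone on the two arcs in between, and satisfies $\|c\|^{2}\le C/\log(2d/|I|)$. We call it the \textit{cutoff for $I$ at distance $d$}. It is obtained by interpolating the usual logarithmic cutoff at dyadic distances.
\item An $L$-Lipschitz function supported on $I$ has norm at most $CL|I|$. A biLipschitz change of variable changes norms by a bounded factor.
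\end{enumerate}
By (D1) and (D3), a probability measure $\nu$ with $\|\nu-\lambda_{I}\|_{*}<\infty$ has no atoms.

We regard a circle homeomorphism $\alpha$ as a coordinate and write $\|u\|_{\alpha}=\|u\circ\alpha^{-1}\|$. We say that $u$ is PL, affine, or a cutoff \textit{in the coordinate $\alpha$} if $u\circ\alpha^{-1}$ is. A map $\theta$ is PL or affine \textit{in the coordinates $(\alpha,\beta)$} if $\beta\circ\theta\circ\alpha^{-1}$ is.

\begin{lemma}[Moving mass]\label{lem:mass}
Let $Q_{j}$ be finitely many arcs with disjoint interiors. Let $\nu_{j}\le K_{j}\lambda_{Q_{j}}$ be probability measures and let $m_{j}\ge0$. Then
$$\Big\|\sum m_{j}(\nu_{j}-\lambda_{Q_{j}})\Big\|_{*}^{2}\le C\sum m_{j}^{2}\log^{2}(2K_{j}).$$
\end{lemma}

\begin{proof}
The BMO norm of a smooth function $v$ on $Q_{j}$ is at most $D_{Q_{j}}(v)^{1/2}$. The John--Nirenberg inequality and Jensen's inequality for $\nu_{j}$ give
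$$\Big|\int v\,d(\nu_{j}-\lambda_{Q_{j}})\Big|\le C\log(2K_{j})\,D_{Q_{j}}(v)^{1/2}.$$
Now apply Cauchy--Schwarz and $\sum D_{Q_{j}}(v)\le\|v\|^{2}$.
\end{proof}

\begin{lemma}[Matching two functions]\label{lem:match}
Let $a,b\colon\Sone\to[0,1]$ be PL and let $I,J$ be arcs. Suppose that $a|_{I}$ and $b|_{J}$ have the same initial value and the same terminal value. Then we can change $a$ inside $I$ and $b$ inside $J$, by arbitrarily small amounts in norm, so that the following holds. Both functions are still PL with values in $[0,1]$, the restrictions $a|_{I}$ and $b|_{J}$ are constant near the endpoints, and $a=b\circ\theta$ on $I$ for an increasing PL homeomorphism $\theta\colon I\to J$.
\end{lemma}

\begin{proof}
Let $V$ be the finite set of values of $a|_{I}$ and $b|_{J}$ at their break points and endpoints. Make $V$ a path graph by joining consecutive values. Each restriction consists of pauses, on which it is constant, and strictly monotone passes between neighbors in $V$. So the two restrictions describe walks $A$ and $B$ on $V$ with the same endpoints.

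Two operations have arbitrarily small cost in norm. We can insert a pause at any point, by precomposing with a nondecreasing $2$-Lipschitz PL map that collapses a tiny arc and is the identity outside an arc twice as long; this uses (D4). Inside a pause we can insert an excursion to a neighboring value and back, by adding a multiple of a cutoff; this uses (D3).

Every closed walk in a tree arises from the trivial walk by successive insertions of excursions. Hence both $A$ and $B$ can be turned into the walk $A(B^{-1}B)=(AB^{-1})B$. Insert a pause at every visit to a vertex, including the first and the last. Let $\theta$ be affine between corresponding pauses, and let it be $b^{-1}\circ a$ between corresponding passes.
\end{proof}

\section{Peak functions and weldings}\label{sec:peak}

We start with the obstruction.

\begin{lemma}[Chains obstruct welding]\label{lem:obstruction}
Let $h$ be a circle homeomorphism. Let $\nu_{n}$ be probability measures on arcs that miss $p$ and converge to $p$. If
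$$\sum_{n}\min\big(\|\nu_{n+1}-\nu_{n}\|_{*},\ \|h_{*}\nu_{n+1}-h_{*}\nu_{n}\|_{*}\big)<\infty,$$
then $h$ is not weldable at $p$.
\end{lemma}

\begin{proof}
Suppose that $h$ agrees near $p$ with a welding $w=g^{-1}\circ f$. After discarding finitely many measures, the sum is unchanged if we replace $h$ by $w$. Call its value $S$.

Take a smooth function $\Psi$ on the sphere that is $1$ near $f(p)$, vanishes on the image under $f$ of the support of $\nu_{1}$, and has very small Dirichlet integral. Put $u=\Psi\circ f$, so that $u\circ w^{-1}=\Psi\circ g$. By conformal invariance and Dirichlet's principle, $\|u\|$ and $\|u\circ w^{-1}\|$ are as small as we wish. This contradicts
$$1=\lim_{n}\int u\,d\nu_{n}-\int u\,d\nu_{1}\le S\max\big(\|u\|,\|u\circ w^{-1}\|\big).\qedhere$$
\end{proof}

\begin{definition}[Peak function]
A \textit{peak function of width $\eta$ at $x$} is a continuous function $u\colon\Sone\to[0,1]$ of bounded variation that has $u(x)=1$ and vanishes outside the $\eta$-neighborhood of $x$.
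\end{definition}

\begin{proposition}[A welding criterion]\label{prop:criterion}
Let $H$ be a circle homeomorphism. Suppose that at every point there are peak functions $u_{n}$, of widths tending to zero, with $\sup_{n}(\|u_{n}\|^{2}+\|u_{n}\circ H^{-1}\|^{2})<\infty$. Then $H$ is a welding.
\end{proposition}

This is an auxiliary result, and its ingredients are known. Conditions in terms of Dirichlet integrals with matching traces appear in Hamilton's survey \cite{H}; see also \cite{BYY}. The use of Koebe's theorem to approximate weldings is due to Bishop \cite{B}. The next estimate is an instance of Schramm's transboundary extremal length \cite{S}.

\begin{lemma}\label{lem:lengtharea}
For every $\delta>0$ there is $\kappa>0$ with the following property. Let $\Omega\subset\C_{\infty}$ be the complement of finitely many disjoint closed disks $B_{i}\subset\C$. Let $E,F\subset\overline\Omega$ be connected, with $E$ of spherical diameter at least $\delta$ and $0,1,\infty\in F$. Let $V$ be continuous on $\overline\Omega$ and smooth in $\Omega$, with $V\ge2/3$ on $E$ and $V\le1/3$ on $F$. Then
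$$\int_{\Omega}|\nabla V|^{2}+\sum_{i}\osc(V,\partial B_{i})^{2}\ge\kappa.$$
\end{lemma}

\begin{proof}
The map $z\mapsto(\arctan|z|,\arctan|z-1|)$ is continuous on the sphere and at most two-to-one. By compactness, the diameter of the image of $E$ is bounded below in terms of $\delta$. So there are $\eps=\eps(\delta)$, $z_{0}\in\{0,1\}$ and an interval $\Lambda\subset[0,1/\eps]$ of length $\eps$ such that each circle $\Sigma_{r}=\{|z-z_{0}|=r\}$, $r\in\Lambda$, meets $E$. These circles also meet $F$. Hence
$$\frac13\le\int_{\Sigma_{r}\cap\Omega}|\nabla V|\,ds+\sum_{B_{i}\cap\Sigma_{r}\neq\emptyset}\osc(V,\partial B_{i}).$$
Let $d_{i}$ be the length of the set of $r\in\Lambda$ for which $\Sigma_{r}$ meets $B_{i}$. Then $B_{i}\cap\{|z-z_{0}|\le1/\eps\}$ contains a disk of diameter $d_{i}$, so $\sum d_{i}^{2}\le4/\eps^{2}$. Integrate over $\Lambda$ and apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
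\textit{Test functions.} Fix $x$. The pairs $(u_{n},u_{n}\circ H^{-1})$ are bounded in $H^{1/2}\times H^{1/2}$ and tend to zero in $L^{2}\times L^{2}$, so they tend to zero weakly. By Mazur's lemma, for each $m$ there is a peak function $u$ at $x$, of arbitrarily small width, with
$$\|u\|^{2}+\|u\circ H^{-1}\|^{2}<1/m.$$
Let $U^{+}$ and $U^{-}$ be the harmonic extensions of $u$ to $\overline\D$ and of $u\circ H^{-1}$ to $\overline{\D^{*}}$. We take the width so small that $U^{+}\le1/4$ on $[-1/2,1/2]$.

Choose connected neighborhoods $N^{+}$ of $x$ in $\overline\D$ and $N^{-}$ of $H(x)$ in $\overline{\D^{*}}$ on which $U^{\pm}>3/4$. Choose an open arc $A\ni x$ with $A\subset N^{+}$ and $H(A)\subset N^{-}$. For each $m$, finitely many such arcs cover $\Sone$. List the resulting countably many test functions.

\textit{Approximating surfaces.} Let $x_{1},\dots,x_{k}$ be equally spaced points of $\Sone$. Choose smooth functions $0\le\chi_{i}^{\pm}\le1$ on $\overline\D$ and $\overline{\D^{*}}$, equal to $1$ near $x_{i}$ and near $H(x_{i})$ respectively, with disjoint supports and total Dirichlet integral less than $1/k$. Take the supports so small that, for each of the first $k$ test functions,
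$$U_{k}^{\pm}=U^{\pm}+\sum_{i}\chi_{i}^{\pm}\,(u(x_{i})-U^{\pm})$$
is uniformly within $k^{-2}$ of $U^{\pm}$.

For each $i$, glue by a rotation a tiny open arc of $\partial\D$ centered at $x_{i}$ to an arc of $\partial\D^{*}$ of the same length centered at $H(x_{i})$. We choose these arcs inside the regions where $\chi_{i}^{\pm}=1$. The disks $\D$, $\D^{*}$ and these $k$ bridges form a planar Riemann surface with $k$ boundary curves. By Koebe's theorem for finitely connected domains \cite[Chapter V]{G}, it is conformally equivalent to the complement $\Omega_{k}$ of $k$ disjoint closed disks. The conformal map extends to the boundary, and gives continuous maps $f_{k}$ on $\overline\D$ and $g_{k}$ on $\overline{\D^{*}}$. We normalize so that $f_{k}$ sends $-1/2,0,1/2$ to $0,1,\infty$.

Fix a test function of level $m$ and let $k$ be large. The functions $U_{k}^{\pm}$ agree, and are constant, near each bridge. So they define a function $V$ on $\overline{\Omega_{k}}$, with Dirichlet integral at most $C(1/m+1/k)$. Its oscillation on the $i$th boundary circle is at most $\osc(u,[x_{i},x_{i+1}])+2k^{-2}$. Since $u$ is continuous and has bounded variation, the sum of the squares of these oscillations tends to zero as $k\to\infty$.

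The set $E=f_{k}(N^{+})\cup g_{k}(N^{-})$ is connected, because some $x_{i}$ lies in $A$. Apply Lemma \ref{lem:lengtharea} with $F=f_{k}([-1/2,1/2])$. Given $\delta>0$, for large $m$ and all sufficiently large $k$, the finitely many sets $E$ of level $m$ have diameter less than $\delta$.

\textit{The limit.} It follows that $\{f_{k}\}$ and $\{g_{k}\}$ are equicontinuous at boundary points, and that the spherical distance from $f_{k}$ to $g_{k}\circ H$ tends to zero on $\Sone$. Both families are normal in the interior, because $f_{k}$ is univalent and normalized and $g_{k}$ omits $0,1,\infty$. A subsequence therefore converges uniformly to maps $f,g$ with $f=g\circ H$ on $\Sone$. The map $f$ is not constant, so it is not constant on any arc of $\Sone$. Hence $g$ is not constant either. By Hurwitz's theorem, $f$ and $g$ are conformal maps onto disjoint domains. These domains have the common boundary $f(\Sone)$.

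It remains to see that $f$ is injective on $\Sone$, and we argue as in \cite[Lemma 1.12]{BYY}. Suppose that $f(x)=f(y)$ with $x\ne y$. The chord from $x$ to $y$ is mapped to a Jordan curve $\Sigma$, and the two parts of $\D$ are mapped to opposite sides of $\Sigma$. The domain $g(\D^{*})$ lies on one side. Consider the part of $\D$ that is mapped to the other side. Its boundary arc in $\Sone$ must be mapped into $\Sigma\cap f(\Sone)=\{f(x)\}$, which is impossible. So $f(\Sone)$ is a Jordan curve and $H=g^{-1}\circ f$.
\end{proof}

\section{Tiles and refinements}\label{sec:tiles}

Fix $p,q\in\Sone$. We think of $h$ as a map from a \textit{first} circle, with marked point $p$, to a \textit{second} circle, with marked point $q$. We will specify $h$ gradually, by conditions that are closed under uniform limits.

\begin{definition}[Tile, tiling]
A \textit{tile} consists of an arc $I$ of the first circle, an arc $J$ of the second, a pair of circle homeomorphisms $(\sigma,\tau)$ called its \textit{coordinates}, and a \textit{tolerance} $\eps\ge0$. Its \textit{model} is the increasing homeomorphism $I\to J$ that is affine in the coordinates $(\sigma,\tau)$. A circle homeomorphism $h$ \textit{fits} the tile if $h(I)=J$ and there is a probability measure $\nu$ on $I$ with
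\begin{equation}\label{eq:fit}
\|\sigma_{*}\nu-\lambda_{\sigma(I)}\|_{*}\le\eps,\qquad\|(\tau\circ h)_{*}\nu-\lambda_{\tau(J)}\|_{*}\le\eps.
\end{equation}
A \textit{tiling} $\T$ is a family of tiles whose arcs $I$ have disjoint interiors and form a locally finite cover of $\Sone\setminus\{p\}$, and whose models combine to a circle homeomorphism $\theta$ with $\theta(p)=q$. We write $[\T]$ for the set of circle homeomorphisms that fit every tile of $\T$.
\end{definition}

The model $\theta$ belongs to $[\T]$. By (D1) and weak compactness of probability measures, $[\T]$ is closed under uniform convergence to a homeomorphism. On a tile of tolerance zero, every $h\in[\T]$ equals the model.

Given a pair $(\alpha,\beta)$, we define the \textit{energy} of a function $u$ on the first circle by
$$E_{h}(u)=\|u\|_{\alpha}^{2}+\|u\circ h^{-1}\|_{\beta}^{2}.$$
This is the quantity in Proposition \ref{prop:criterion} for the map $H=\beta\circ h\circ\alpha^{-1}$ and the function $u\circ\alpha^{-1}$. The next lemma transfers energy bounds from the model to every map that fits.

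\begin{lemma}[Transfer]\label{lem:transfer}
Let $\T$ be a tiling with model $\theta$, and let $u\colon\Sone\to[0,1]$ be continuous and constant on all but finitely many tiles. Suppose that the remaining tiles have coordinates $(\alpha,\beta)$, that $u$ is affine on each of them in the coordinate $\alpha$, and that their tolerances have sum at most $1$. Then for every $h\in[\T]$ there is a continuous function $\tilde u\colon\Sone\to[0,1]$ of bounded variation that equals $u$ at $p$ and on each tile where $u$ is constant, and that satisfies $E_{h}(\tilde u)\le2E_{\theta}(u)+C$.
\end{lemma}

\begin{proof}
On a tile where $u$ has increment $\Delta\ne0$, keep the endpoint values and put $d\tilde u=\Delta\nu$, with $\nu$ as in \eqref{eq:fit}. This measure has no atoms, so $\tilde u$ is continuous. We have
$$d(\tilde u\circ\alpha^{-1})-d(u\circ\alpha^{-1})=\sum\Delta\,(\alpha_{*}\nu-\lambda_{\alpha(I)}).$$
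By (D1), $\|\tilde u-u\|_{\alpha}\le2\pi$. The second inequality in \eqref{eq:fit} gives $\|\tilde u\circ h^{-1}-u\circ\theta^{-1}\|_{\beta}\le2\pi$ in the same way.
\end{proof}

The lack of regularity of the coordinates is handled by the following lemma. Let $\mu$ be a finite measure on $[0,1]$ with no atoms and full support. We say that a subinterval $P$ of an interval $Q$ is \textit{$\mu$-separated in $Q$} if $Q\setminus P$ has two components, each of measure at least $\mu(P)$. This property survives if we shrink $P$ or enlarge $Q$. We write $\ell$ for length in $[0,1]$.

\begin{lemma}[Separated or thin]\label{lem:sep}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every $t\in(0,1)$ is the center of arbitrarily small intervals $Q$ that contain an interval $R$, with $\ell(R)=\ell(Q)/8$, that is $\mu$-separated in $Q$.
\item If an interval $R$ is divided into $2M$ consecutive intervals, then one of them is $\mu$-separated in $R$ or has measure at most $2^{1-M}\mu(R)$.
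\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d_{k}$ be the smaller of the measures of the two intervals $t\pm[2^{-k-1},2^{-k}]$. Since $d_{k}>0$ and $d_{k}\to0$, we have $d_{k+1}\le d_{k}$ for infinitely many $k$. For such $k$, take $Q=[t-2^{-k},t+2^{-k}]$ and let $R$ be an interval that realizes $d_{k+1}$. Each component of $Q\setminus R$ has measure at least $d_{k}$.

(ii) Let $a_{1},\dots,a_{2M}$ be the measures of the intervals, and put $s_{j}=a_{1}+\dots+a_{j}$. By symmetry we may assume $s_{M}\le\mu(R)/2$. For $2\le j\le M$, the part of $R$ to the right of the $j$th interval has measure at least $a_{j}$. If no interval is separated, then $a_{j}>s_{j-1}$, and so $s_{j}\ge2s_{j-1}$. Hence $a_{1}\le2^{1-M}s_{M}$.
\end{proof}

\begin{proposition}[Refinement]\label{prop:refine}
There is an absolute constant $C_{0}$ with the following property. Let $\T$ be a tiling with positive tolerances, let $(\alpha,\beta)$ be any pair of circle homeomorphisms, and let $\eta>0$. Then there is a tiling $\T'$ with positive tolerances such that:
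\begin{enumerate}[label=(\roman*)]
\item $[\T']\subset[\T]$, and all arcs of $\T'$, on both circles, have length less than $\eta$;
\item for every $h\in[\T']$ and every $x\ne p$ there is a peak function $u$ of width $\eta$ at $x$ with $E_{h}(u)\le C_{0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the model of $\T$. In the first two steps we work in one tile $(I,J,\sigma,\tau,\eps)$. Parametrize $I$ by $[0,1]$, affinely in the coordinate $\sigma$, and identify $J$ with $I$ by $\theta$. The parameter is then also affine in the coordinate $\tau$. It carries two further measures, $P\mapsto|\alpha(P)|$ and $P\mapsto|\beta(\theta(P))|$, which we call $\alpha$-length and $\beta$-length.

\smallskip
\textit{Step 1: Choosing the pieces.} Divide $[0,1]$ into $n$ equal \textit{cells}. We take $n$ so large that each cell has length less than $\eta$ on both circles.

Apply Lemma \ref{lem:sep}(i) to $\alpha$-length. By Vitali's covering theorem, the interior of each cell contains finitely many disjoint intervals $Q$ that cover at least half of the cell, each with an $\alpha$-separated subinterval $R_{Q}$ of length $\ell(Q)/8$.

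Let $\delta>0$ be small, depending on these choices. Repeat the construction inside each $R_{Q}$. We get finitely many disjoint intervals $Q'$ of length less than $\delta$ that cover at least half of $R_{Q}$, each with an $\alpha$-separated subinterval $R_{Q'}$ of length $\ell(Q')/8$.

Divide $R_{Q'}$ into $2M$ equal intervals, where $M=\lceil\ell(Q')^{-2}\rceil$. By Lemma \ref{lem:sep}(ii), one of them, say $P$, is of one of two kinds:
\begin{itemize}
\item \textit{separated}: $P$ is both $\alpha$-separated and $\beta$-separated in $Q'$;
\item \textit{thin}: $P$ has $\beta$-length at most $2\pi\cdot2^{1-M}$.
\end{itemize}
Assign one such $P$, and one kind, to each $Q'$. In each $R_{Q}$ retain only the intervals $Q'$ of one kind, chosen so that they cover at least a quarter of $R_{Q}$. We call their intervals $P$ the \textit{pieces}.

The retained intervals $Q'$ cover at least $1/64$ of each cell. Distribute the mass $1/n$ of the cell among them in proportion to length. The mass $m_{P}$ given to $Q'\supset P$ is at most $64\,\ell(Q')$. We apply Lemma \ref{lem:mass} first to the cells, with $K=64$, and then to the intervals $Q'$, with $K=16M$. This gives
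$$\Big\|\sum m_{P}\lambda_{\sigma(P)}-\lambda_{\sigma(I)}\Big\|_{*}\le Cn^{-1/2}+C\delta^{1/2}\log(1/\delta).$$
The same bound holds on the second circle in the coordinate $\tau$. Choosing $n$ large, and later $\delta$ small, we make it at most $\eps/2$.

Each piece $P$ becomes a tile $(P,\theta(P),\sigma,\tau,\eps/2)$. Suppose that $h(I)=J$ and that $h$ fits these tiles, with measures $\nu_{P}$. Then the measure $\sum m_{P}\nu_{P}$ shows that $h$ fits the original tile.

\smallskip
\textit{Step 2: Isolating the pieces.} We define disjoint intervals $W$, called \textit{windows}, that cover the pieces. To each window we attach a function $a$ on the first circle and a function $b$ on the second, PL in the coordinates $\alpha$ and $\beta$ respectively. Both will vanish outside the window, equal $1$ on the pieces in it, and satisfy $\|a\|_{\alpha}+\|b\|_{\beta}\le C$.

If the pieces in $Q$ are separated, each retained $Q'\subset Q$ is a window. We let $a$ and $b$ be the cutoffs for its piece in the coordinates $\alpha$ and $\beta$, at distances equal to the $\alpha$-length and the $\beta$-length of the piece.

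If the pieces in $Q$ are thin, then $Q$ itself is a window. We let $a$ be the cutoff for $R_{Q}$ in the coordinate $\alpha$, at distance equal to its $\alpha$-length. Let $d_{Q}>0$ be the smaller $\beta$-length of the two components of $Q\setminus R_{Q}$. This number was fixed before $\delta$. For each piece $P\subset Q'\subset Q$, take its cutoff at distance $d_{Q}$ in the coordinate $\beta$. If $\delta$ is small, its squared norm is at most $C/M\le C\ell(Q')^{2}$. Let $b$ be the maximum of these cutoffs. By (D2), $\|b\|_{\beta}^{2}\le C\delta$.

Now apply Lemma \ref{lem:match}, in the coordinates $\alpha$ and $\beta$, on each component of a window minus its pieces. This changes the norms of $a$ and $b$ as little as we like. It also defines a map $\theta'$ on these components, PL in the coordinates $(\alpha,\beta)$, with $a=b\circ\theta'$. Put $\theta'=\theta$ on the pieces. On each component of $I$ minus the windows, let $\theta'$ agree with $\theta$ at the endpoints and be affine in the coordinates $(\alpha,\beta)$.

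Doing this in every tile, we obtain a circle homeomorphism $\theta'$. Each window function $a$ equals $1$ on a neighborhood of the pieces in its window, and $E_{\theta'}(a)\le C$.

\smallskip
\textit{Step 3: The remaining points.} Suppose that $x\ne p$ lies in no piece. Near $x$, the map $\theta'$ is PL, hence biLipschitz, in the coordinates $(\alpha,\beta)$. By (D3) and (D4) there is a cutoff $a$ in the coordinate $\alpha$ that equals $1$ near $x$ and has $E_{\theta'}(a)\le1$. We take its support to miss the pieces, and to have diameter less than both $\eta$ and half the distance from $x$ to $p$.

Every point other than $p$ now lies in the interior of $\{a=1\}$ for a window function or one of these cutoffs. Choose finitely many of these functions to cover each tile of $\T$ in this way. Their supports form a locally finite family in $\Sone\setminus\{p\}$.

Cut the complement of the pieces in $\Sone\setminus\{p\}$ at a locally finite set of points. We include the endpoints of the old tiles, the break points of $\theta'$, and the break points of the chosen functions, and we make all resulting arcs shorter than $\eta$ on both circles. These arcs become tiles with coordinates $(\alpha,\beta)$, model $\theta'$, and positive tolerances of sum at most $1$. Together with the pieces they form $\T'$.

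Step 1 gives (i). Each chosen function satisfies the hypotheses of Lemma \ref{lem:transfer} for $\T'$. If it equals $1$ near $x$, then it equals $1$ on every tile of $\T'$ that contains $x$. So its transfer is a peak function of width $\eta$ at $x$, which proves (ii).
\end{proof}

\section{Finding the chain. Proof of the local theorem}\label{sec:chain}

Proposition \ref{prop:refine} takes care of all points except $p$. In this section we build a first tiling that contains the obstruction at $p$ and hides it from every pair $(\alpha_{j},\beta_{j})$.

A \textit{link of order $k$} is a pair of arcs $z\pm[r,2^{k}r]$, where $2^{k}r<1$. Its \textit{gap} is $[z-r,z+r]$. Each of the two arcs is a union of $k$ dyadic arcs $A_{i}^{\pm}=z\pm[2^{i-1}r,2^{i}r]$, and we give it the \textit{link measure} $\mu^{\pm}=k^{-1}\sum_{i}\lambda_{A_{i}^{\pm}}$. For smooth $v$,
$$\Big|\int v\,d(\lambda_{A_{i}^{+}}-\lambda_{A_{i}^{-}})\Big|^{2}\le16\iint_{A_{i}^{+}\times A_{i}^{-}}\frac{|v(x)-v(y)|^{2}}{|e^{ix}-e^{iy}|^{2}}\,dx\,dy.$$
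These rectangles have disjoint interiors, so Cauchy--Schwarz gives
\begin{equation}\label{eq:link}
\|\mu^{+}-\mu^{-}\|_{*}\le4k^{-1/2}.
\end{equation}
A link is \textit{$\alpha$-weak} if one of its arcs has $\alpha$-length at most that of its gap.

\begin{lemma}[Weak links]\label{lem:weak}
If $\alpha$ is not quasisymmetric at $p$, then every neighborhood of $p$ contains $\alpha$-weak links of every order whose arcs miss $p$.
\end{lemma}

\begin{proof}
Suppose that some neighborhood of $p$ contains no $\alpha$-weak link of order $k$, and put $N=2^{k}$. Then every short arc $G$ near $p$ has smaller $\alpha$-length than either adjacent arc of length $N|G|$.

Let $A,B$ be short adjacent arcs of equal length near $p$. Divide $A$ into $N$ equal arcs $A_{1},\dots,A_{N}$, numbered starting from $B$. Then
$$|\alpha(A_{i})|\le|\alpha(B\cup A_{1}\cup\dots\cup A_{i-1})|,$$
and therefore $|\alpha(A)|\le2^{N}|\alpha(B)|$. This makes $\alpha$ quasisymmetric at $p$, a contradiction.

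So every neighborhood contains a weak link of order $3k$. Its innermost $k$ pairs of dyadic arcs form a weak link of order $k$, and so do its outermost $k$ pairs. These two links have disjoint arcs, so the arcs of one of them miss $p$.
\end{proof}

Consider a link near the marked point of either circle, with arcs that miss this point. Each arc lies on the positive or the negative side of the point. We call one arc the \textit{entry} and the other the \textit{exit}. If both lie on the same side, the entry is the farther one; otherwise either choice is allowed. The \textit{type} of the link is the ordered pair of signs of its entry and its exit. Links of all four types and of every order exist in every neighborhood of the marked point. By the pigeonhole principle, in Lemma \ref{lem:weak} there is one type that occurs for weak links of arbitrarily large order in arbitrarily small neighborhoods.

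Assume condition (a) of Theorem \ref{thm:local}. List the pairs as a sequence $(\alpha_{s},\beta_{s})$, $s\ge1$, in which each pair occurs infinitely often.

\begin{lemma}[The first tiling]\label{lem:chain}
There is a tiling $\T_{0}$ with positive tolerances such that every $h\in[\T_{0}]$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $h$ is not weldable at $p$.
\item There are peak functions $u_{s}$ at $p$, of widths tending to zero, with $\|u_{s}\|_{\alpha_{s}}^{2}+\|u_{s}\circ h^{-1}\|_{\beta_{s}}^{2}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{The links.} We choose links $L_{1},L_{2},\dots$, on the first circle for odd $n$ and on the second circle for even $n$. If $\alpha_{s}$ is not quasisymmetric at $p$, put $n(s)=10s+1$. Otherwise $\beta_{s}$ is not quasisymmetric at $q$, and we put $n(s)=10s+2$.

Fix signs $e_{0},e_{1},\dots$ as follows. The pair $(e_{n(s)-1},e_{n(s)})$ is a type that occurs as above for $\alpha_{s}$-weak or $\beta_{s}$-weak links, according to the case. For every $s\ge1$ we also require $e_{10s-3}=+$ and $e_{10s-2}=-$. The other signs are arbitrary.

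For $10s\le n<10s+10$, the \textit{coordinate of index $n$} is $\alpha_{s}$ if $n$ is odd and $\beta_{s}$ if $n$ is even. For $n<10$ we use the first pair. On the circle of index $n$ we choose, by induction on $n$, the following objects.
\begin{itemize}
\item An arc $N_{n}$ centered at the marked point, of length less than $1/n$. For $n\ge3$ it lies in $N_{n-2}'$ and misses the arcs of $L_{n-2}$.
\item A smaller concentric arc $N_{n}'$, and a cutoff $c_{n}$ of norm at most $1$ in the coordinate of index $n$, equal to $1$ on $N_{n}'$ and to $0$ outside $N_{n}$.
\item A link $L_{n}\subset N_{n}'$ of type $(e_{n-1},e_{n})$ and order at least $4^{n}$. If $n=n(s)$, it is weak in the coordinate of index $n$, and lies in an arc of length less than $1$ in that coordinate.
\end{itemize}
For odd $n$, denote the entry and exit of $L_{n}$ by $I_{n-1}$ and $I_{n}$. For even $n$, denote them by $J_{n-1}$ and $J_{n}$. We will not use $I_{0}$.

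For $m\ge1$, the arcs $I_{m}$ and $J_{m}$ lie on the side $e_{m}$ of $p$ and of $q$. On each side they approach the marked point in the order of their indices. So the two families of arcs are arranged in the same way, and their complementary arcs correspond. On either circle, we call the two arcs of indices $10s-3$ and $10s-2$ the \textit{$s$th barrier}. They lie on opposite sides of the marked point.

\smallskip
\textit{Cutting at a weak link.} Let $n=n(s)$ and work in the coordinate of index $n$. One arc of $L_{n}$ is no longer than the gap, so its cutoff at distance equal to its own length vanishes on the other arc. Taking this cutoff, or one minus it, we get a PL function $v$ of norm at most $C$ that is $0$ on the entry and $1$ on the exit. Consider the functions
$$\min\big(c_{n},\max(v,c_{n+2})\big)\ \text{ on the circle of }L_{n},\qquad c_{n+1}\ \text{ on the other circle}.$$
Call $a_{s}$ the one on the first circle and $b_{s}$ the one on the second. They are PL in the coordinates $\alpha_{s}$ and $\beta_{s}$, and $\|a_{s}\|_{\alpha_{s}}+\|b_{s}\|_{\beta_{s}}\le C$ by (D2). By construction,
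$$a_{s}|_{I_{m}}=b_{s}|_{J_{m}}=\begin{cases}0,&m<n(s),\\1,&m\ge n(s).\end{cases}$$
Both functions vanish outside the $s$th barrier and equal $1$ inside the $(s+1)$st.

\smallskip
\textit{The tiles.} Apply Lemma \ref{lem:match} to $a_{s}$ and $b_{s}$, in the coordinates $\alpha_{s}$ and $\beta_{s}$, on each of the finitely many pairs of complementary arcs between these two barriers. We keep the total change in norm below $1$. This defines the model $\theta$ on those arcs, with $a_{s}=b_{s}\circ\theta$. Cut the arcs at the break points of $\theta$ and $a_{s}$, obtaining tiles with coordinates $(\alpha_{s},\beta_{s})$. Each complementary arc outside the first barrier becomes one tile with coordinates $(\alpha_{1},\beta_{1})$. Give all these tiles positive tolerances of sum at most $1$.

Let $\mu_{m}$ and $\mu_{m}'$ be the link measures on $I_{m}$ and $J_{m}$, coming from links of orders $k$ and $k'$. Cut each of the two arcs into $kk'$ consecutive arcs of equal link measure. The link measure is uniform on each of them. Pair these arcs in order, obtaining tiles with coordinates $(\mathrm{id},\mathrm{id})$ and tolerance $2^{-m}$. This completes $\T_{0}$.

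Let $h\in[\T_{0}]$. Averaging the measures in \eqref{eq:fit} over the tiles in $I_{m}$, we get a probability measure $\nu_{m}$ on $I_{m}$ with
$$\|\nu_{m}-\mu_{m}\|_{*}\le2^{-m},\qquad\|h_{*}\nu_{m}-\mu_{m}'\|_{*}\le2^{-m}.$$
By \eqref{eq:link}, $\|\nu_{n}-\nu_{n-1}\|_{*}\le C2^{-n}$ for odd $n\ge3$, and $\|h_{*}\nu_{n}-h_{*}\nu_{n-1}\|_{*}\le C2^{-n}$ for even $n$. Lemma \ref{lem:obstruction} gives (i). Lemma \ref{lem:transfer}, applied to $a_{s}$, gives (ii).
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{thm:local}]
Suppose that $\alpha_{j}$ and $\beta_{j}$ agree near $p$ and $q$ with quasisymmetric maps $\alpha'$ and $\beta'$. If $h(p)=q$ and $w=\beta_{j}\circ h\circ\alpha_{j}^{-1}$ is a welding, then $h$ agrees near $p$ with the welding $(\beta')^{-1}\circ w\circ\alpha'$. So (b) implies (a).

Assume (a), and take $\T_{0}$ from Lemma \ref{lem:chain}. Obtain $\T_{s}$ from $\T_{s-1}$ by Proposition \ref{prop:refine}, with the pair $(\alpha_{s},\beta_{s})$ and $\eta=1/s$. Let $\theta_{s}$ be its model. For $t\ge s$ we have $\theta_{t}\in[\T_{s}]$. Hence $\theta_{t}$ and $\theta_{t}^{-1}$ are uniformly within $1/s$ of $\theta_{s}$ and $\theta_{s}^{-1}$. The models therefore converge to a circle homeomorphism $h$, and $h$ belongs to every $[\T_{s}]$.

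By Lemma \ref{lem:chain}(i), $h$ is not weldable at $p$. Each pair $(\alpha_{j},\beta_{j})$ occurs infinitely often in our list. So it has peak functions of bounded energy and arbitrarily small width at every point: at $p$ by Lemma \ref{lem:chain}(ii), and elsewhere by Proposition \ref{prop:refine}(ii). By Proposition \ref{prop:criterion}, $\beta_{j}\circ h\circ\alpha_{j}^{-1}$ is a welding.
\end{proof}

\section{Removable curves. Proof of the main theorem}\label{sec:removable}

When there is only one pair of coordinates, the construction can leave the map alone wherever it is already PL in those coordinates. The resulting curve is removable by the argument behind Sario's modular test \cite{SN}, which we include.

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:local}]
Run the construction for the single pair $(\alpha,\beta)$ with one change. We give tolerance zero to the tiles in the complementary arcs in Lemma \ref{lem:chain}, and to the tiles made in Step 3 of Proposition \ref{prop:refine}. At later stages we skip Steps 1 and 2 in these tiles and keep their models. These models are affine in the coordinates $(\alpha,\beta)$, which is all that Step 3 requires. As before, $h$ is not weldable at $p$, and $H=\beta\circ h\circ\alpha^{-1}=g^{-1}\circ f$ is the welding of a curve $\gamma$.

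Let $Z_{m}$ be the set of points of $I_{m}$ that lie in a piece at every stage. Put
$$K_{m}=f(\alpha(Z_{m})),\qquad K=\{f(\alpha(p))\}\cup\bigcup_{m}K_{m}.$$
These sets are compact. Near a point of $\Sone\setminus f^{-1}(K)$, the map $H$ agrees with a PL circle homeomorphism, which is the welding of a quasicircle. Comparing the two solutions and using local removability, we see that $\gamma\setminus K$ is locally a conformal image of a quasiarc.

Let $G$ be a homeomorphism of the sphere that is conformal off $\gamma$. Then $G$ is conformal off $K$. We may assume that $\infty\notin\gamma$ and $G(\infty)=\infty$. It suffices to show that $G$ is holomorphic near each $K_{m}$, since only one point of $K$ then remains.

Fix $m$, and let $a_{1},\dots,a_{N}$ be the window functions in $I_{m}$ at stage $s$. They are constant on the pieces, and $h=\theta_{s}$ off the pieces, so $E_{h}(a_{i})\le C$. Extend $a_{i}\circ\alpha^{-1}$ harmonically to $\D$, and extend $a_{i}\circ h^{-1}\circ\beta^{-1}$ harmonically to $\D^{*}$. Transplanting by $f$ and $g$ gives a continuous function $U_{i}$ on the sphere.

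The set $\{U_{i}\ge1/2\}$ lies in the images of the two closed hyperbolic half-planes over the $i$th window. These images are disjoint for different $i$. They lie in arbitrarily small neighborhoods of $K_{m}$ when $s$ is large, because the windows are short and each meets $Z_{m}$. The function
$$V_{i}=\min\big(1,\max(0,4U_{i}-2)\big)$$
is equal to $0$ or to $1$ near each point of $K$. As $\gamma\setminus K$ is locally a quasiarc, $V_{i}\in W^{1,2}(\C)$ and $\int|\nabla V_{i}|^{2}\le C$. After mollifying, we may assume that the $V_{i}$ are smooth and keep these properties. They have disjoint supports, and $\sum V_{i}=1$ near $K_{m}$.

Choose a bounded open set $O\supset K_{m}$ with smooth boundary and $\overline O\cap K=K_{m}$. Fix $\zeta\in O\setminus K_{m}$, and put $\Phi(z)=G(z)/(z-\zeta)$ and $\rho=1+|\Phi'|$. Since $G$ is injective, $\rho^{2}$ is integrable over a neighborhood of $K_{m}$ with $K_{m}$ removed.

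For large $s$ and a regular value $t\in(0,1)$, the set $\{V_{i}=t\}$ is a finite union of smooth closed curves in $O$ that miss $K$ and $\zeta$. On each curve, the integral of $\Phi$ is bounded by its length times the oscillation of $\Phi$. By the coarea formula and Cauchy--Schwarz, we can choose regular values $t_{i}$ with
$$\Big|\int_{\{V_{i}=t_{i}\}}\Phi\,dz\Big|\le\Big(\int_{\{V_{i}=t_{i}\}}\rho\,|dz|\Big)^{2}\le C\int_{\{0<V_{i}<1\}}\rho^{2}.$$
The sets on the right are disjoint, miss $K_{m}$, and lie in shrinking neighborhoods of $K_{m}$. So the sum of these bounds over $i$ tends to zero as $s\to\infty$. Cauchy's formula in $O\setminus\bigcup\{V_{i}\ge t_{i}\}$ now yields
$$G(\zeta)=\frac1{2\pi i}\int_{\partial O}\frac{G(z)}{z-\zeta}\,dz.$$
Since $G$ is continuous and $K_{m}$ is nowhere dense, $G$ is holomorphic in $O$. Hence $G$ is M\"obius, and $\gamma$ is removable.
\end{proof}

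\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor}]
The implication (a)$\Rightarrow$(b) was recalled in Section \ref{sec:prelim}, and (b)$\Rightarrow$(c) is trivial. Suppose that (a) fails. Then there are points $p,q$ such that $\psi$ is not quasisymmetric at $p$, or $\phi^{-1}$ is not quasisymmetric at $q$. Apply Theorem \ref{thm:local} to the single pair $(\alpha,\beta)=(\psi,\phi^{-1})$. We obtain a homeomorphism $h\notin\W$ for which $w=\phi^{-1}\circ h\circ\psi^{-1}$ is the welding of a removable curve. Since $\phi\circ w\circ\psi=h$, condition (c) fails.

The first part of the corollary follows by taking the pairs $(\phi,\mathrm{id})$, $(\mathrm{id},\phi)$ and $(\phi,\phi^{-1})$ in Theorem \ref{thm:main}. The hypothesis of the second part says that $\phi_{2}\phi_{1}^{-1}\W\subset\W$.
\end{proof}

\end{document}
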